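# Stabilizing Viscosities and a Converse to the Zumbrun–Serre Theorem for Lax Shocks of Arbitrary Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a Lax shock of a symmetrizable system of at least three conservation laws, subject to a necessary connectedness condition, is uniformly stable in Majda's sense if and only if some viscosity gives it a profile satisfying the uniform Evans condition. The amplitude and the family of the shock are arbitrary. We also determine when the viscosity can be taken symmetric with respect to a given entropy. For systems of constant multiplicity, nearby curved shocks are then vanishing viscosity limits, with no spectral hypothesis.

## 1 Introduction

Multidimensional shock waves have two stability theories. The first concerns the $N\times N$ hyperbolic system

$$\partial_t u+\sum_{j=1}^d\partial_j f_j(u)=0. \tag{1.1}$$

Majda [Ma] showed that shock fronts persist when a Lopatinski determinant is bounded away from zero. This *uniform stability* condition is algebraic. The second theory concerns parabolic regularizations of (1.1). Guès, Métivier, Williams and Zumbrun [GMWZ1], [GMWZ2] showed that a shock front is a vanishing viscosity limit when its profiles satisfy the *uniform Evans condition*. This is a condition on a differential operator with variable coefficients, at all frequencies.

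By the theorem of Zumbrun and Serre [ZS], the second condition implies the first. In the other direction, Majda's condition, together with transversality of the profile, is known to control only the low frequencies (see [MZ2]). For general systems with $d\ge2$, the full Evans condition has to our knowledge been proved only for weak shocks [FS]. For large shocks there are results on particular models, such as the multidimensional computations of [HLZ] and the one dimensional theorem of [Hu] for ideal gases. The computations of [BFZ] show, on the other hand, that a stable inviscid shock may have an unstable profile.

This leaves open whether large shocks face a further obstruction to viscous stability, one which no choice of viscosity removes. We show that they do not. Write $x=x_d$ for the variable normal to the shock and $y$ for the other space variables, and consider

$$\partial_t u+\sum_{j=1}^d\partial_j f_j(u)=\varepsilon\,\partial_x\big(B(u)\partial_xu\big)+\varepsilon K\Delta_yu , \tag{1.2}$$

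where $K\geq 1$ is a constant and $B(u)$ is symmetric positive for a suitable metric on the state space.

**Theorem 1.1.** *Let $N\ge3$ and let $(u_-,u_+)$ be a standing Lax shock satisfying Assumption 3.1 below. Suppose that $u_-$ and $u_+$ can be joined by a path containing no other solution of $f_d(u)=f_d(u_-)$. Then the shock is uniformly stable if and only if there are $B$ and $K$ for which it has a profile satisfying the uniform Evans condition.*

The hypothesis on paths is necessary for the existence of any profile. It holds whenever the state space is connected and the solutions of $f_d(u)=f_d(u_-)$ are isolated. Theorem 3.3 is more precise: it covers $N\geq2$ and prescribes the metric, for instance as the Hessian of an entropy. It applies to every shock of a polytropic ideal gas (Corollary 3.4), and it yields small viscosity limits for curved fronts (Corollary 3.5).

The viscosity depends on the shock and is anisotropic, and we claim nothing about a viscosity fixed in advance, such as that of the Navier–Stokes equations. A choice is unavoidable in this generality: for $N\geq3$ we show that the same shocks have *unstable* profiles for other viscosities of the same class.

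The dependence on $B$ of the *existence* of profiles is a classical subject [CS], [MP]. To act on their *spectrum*, we use the derivatives of $B$ across the orbit, and scalar factors in $B$. The former allow us to prescribe the solution of a Riccati equation at zero frequency. The latter produce a weight in front of the spectral parameter, which we choose as a sum of point masses of rapidly increasing size. This is an analogue for differential operators of the theorem of Fisher and Fuller [FF] on stabilization of matrices by diagonal factors. Thin layers in the flux, rather than the viscosity, were used in [BT] to construct unstable examples.

The passage to several dimensions uses the expansion of [ZS] and the idea, taken from [MZ2], that an energy estimate locates a stable subspace. No assumption on multiplicities is needed there, although stable subspaces may then be discontinuous at zero frequency, as happens for slow shocks in magnetohydrodynamics [GMWZ3].

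## 2 Decaying solutions

We collect three facts on linear systems on $\{x\ge0\}$. They apply to $\{x\le0\}$ after reflection. Real subspaces are identified with their complexifications, and $\|\cdot\|$ is the $L^2$ norm.

**Lemma 2.1 ([MZ1], see also [GZ]).** *Let the smooth matrix $G(x,p)$ converge exponentially to $G(\infty,p)$ as $x\to+\infty$, together with its derivatives, locally uniformly in $p$. Near any value of $p$ there is a smooth invertible matrix $\mathcal W(x,p)$ which maps the solutions of $Y'=G(\infty,p)Y$ onto those of $Z'=G(x,p)Z$, and such that $\mathcal W-\mathrm{Id}$ and $\partial_p\mathcal W$ are $O(e^{-\theta x})$ for some $\theta>0$. If $G$ is holomorphic in $p$, so is $\mathcal W$.*

In the next two lemmas, $S$ is symmetric positive definite, $A$ is invertible and $SA$ is symmetric. We denote by $\mathcal O$ the sum of the eigenspaces of $A$ with positive eigenvalues.

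**Lemma 2.2 (see [MP]).** *If $SB$ is symmetric positive definite, then $B^{-1}A$ is diagonalizable with real nonzero eigenvalues, and its stable subspace $\mathcal I$ satisfies $\mathbb R^N=\mathcal O\oplus\mathcal I$.*

*Proof.* The matrix $B^{-1}A$ is self-adjoint for the scalar product $SB$, and $A$ is self-adjoint for $S$. Thus $\mathcal I$ is a maximal negative subspace, and $\mathcal O$ a maximal positive subspace, of the nondegenerate form $SA$. $\square$

**Lemma 2.3.** *Let $H^0=-A^{-1}(\gamma+iM)$, with $\gamma>0$ and $SM$ Hermitian. Then $H^0$ has no imaginary eigenvalue, and its stable subspace $E$ has the dimension of $\mathcal O$. There is $C$, depending only on $S$ and $A$, such that if $\delta:=|H-H^0|\le\gamma/C$, then every $h_0$ in the stable subspace of $H$ satisfies*

$$\operatorname{dist}(h_0,E)\le C\,\frac{\delta}{\gamma}\,|h_0|. \tag{2.1}$$

*Proof.* If $H^0h=i\xi h$ with $\xi$ real, then $\gamma(Sh,h)=0$. The dimension of $E$ follows by deforming $M$ to $0$. Next, any $g\in H^1(\mathbb R_+)$ with $g'=H^0g+k$ satisfies

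$$2\gamma\int_0^\infty (Sg,g)\,dx-\big(SAg(0),g(0)\big)=2\operatorname{Re}\int_0^\infty(SAk,g)\,dx. \tag{2.2}$$

Apply this to $h=e^{xH}h_0$ and $k=(H-H^0)h$. For small $\delta/\gamma$ it gives $\gamma\|h\|^2\le C|h_0|^2$.

With $k=0$, (2.2) shows that $SA$ is positive on $E$. Hence $E$ is complementary to the sum $\mathcal N$ of the eigenspaces of $A$ with negative eigenvalues. There is therefore a solution $g\in H^1$ of $g'=H^0g+(H-H^0)h$ with $g(0)\in\mathcal N$. For this solution (2.2) yields

$$|g(0)|^2\le C\gamma^{-1}\delta^2\|h\|^2\le C'\gamma^{-2}\delta^2|h_0|^2 .$$

Since $h-g$ is a decaying solution of the unperturbed equation, $h_0-g(0)\in E$. $\square$

## 3 The main result

Let $N\ge2$ and $d\ge1$, and let the $f_j$ be $C^\infty$ on an open set $\mathcal U\subset\mathbb R^N$. Subtracting a multiple of $u$ from $f_d$, we may suppose that the shock is standing. We write $[\,\cdot\,]$ for jumps and set

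$$F(u)=f_d(u)-f_d(u_-),\qquad A_\pm=F'(u_\pm),\qquad A(u,\eta)=\sum_{j<d}\eta_jf_j'(u).$$

The *outgoing space* $\mathcal O_\pm$ is the sum of the eigenspaces of $A_\pm$ for the eigenvalues $a$ with $\pm a>0$.

**Assumption 3.1.**

(H0) *$u_+\ne u_-$ and $F(u_+)=0$.*

(H1) *Near $u_\pm$ there is a smooth symmetric positive definite matrix $S_\pm(u)$ such that all the $S_\pm f_j'$ are symmetric.*

(H2) *$\det A_\pm\ne0$ and $\dim\mathcal O_-+\dim\mathcal O_+=N-1$.*

For $\zeta=(\lambda,\eta)\in\mathbb C\times\mathbb R^{d-1}$ with $\operatorname{Re}\lambda>0$, let

$$H^0_\pm(\zeta)=-A_\pm^{-1}\big(\lambda+iA(u_\pm,\eta)\big).$$

Let $E_+(\zeta)$ be the stable subspace of $H_+^0$, and $E_-(\zeta)$ the unstable subspace of $H^0_-$. Using orthonormal bases of these spaces, set

$$\Delta(\zeta)=\Big|\det\Big(A_-E_-,\ A_+E_+,\ |\zeta|^{-1}\big(\lambda[u]+i\textstyle\sum_{j<d}\eta_j[f_j]\big)\Big)\Big|. \tag{3.1}$$

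The shock is *uniformly stable* when $\inf\Delta>0$. Taking $\eta=0$, this implies

$$\mathbb R^N=\mathcal O_-\oplus\mathbb R[u]\oplus\mathcal O_+ . \tag{3.2}$$

A *metric* is a smooth symmetric positive definite matrix $S(u)$ on $\mathcal U$ such that the $Sf_j'$ are symmetric near $u_\pm$. An *$S$-viscosity* is a smooth matrix $B(u)$ on $\mathcal U$ such that $SB$ is symmetric positive definite. In (1.2), $B$ is always an $S$-viscosity for some metric. When $S$ is the Hessian of an entropy, (1.2) dissipates that entropy. A *profile* is a solution of

$$B(U)U'=F(U),\qquad U(\pm\infty)=u_\pm . \tag{3.3}$$

Let $B_\pm=B(u_\pm)$. We denote by $\mathcal I_+$ the stable subspace of $B_+^{-1}A_+$ and by $\mathcal I_-$ the unstable subspace of $B_-^{-1}A_-$. By Lemma 2.2, $\mathbb R^N=\mathcal O_\pm\oplus\mathcal I_\pm$, and a profile converges exponentially to $u_\pm$, tangentially to $\mathcal I_\pm$.

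Linearize (1.2), with $\varepsilon=1$, about $U$. After a Laplace–Fourier transform one obtains

$$B(U)u'=\mathcal Au+q,\qquad q'=\big(z+iA(U,\eta)\big)u,\qquad z=\lambda+K|\eta|^2, \tag{3.4}$$

where

$$\mathcal Av=F'(U)v-\big(B'(U)v\big)U'.$$

Let $\operatorname{Re}\lambda\ge0$ and $\zeta\ne0$. An imaginary eigenvalue $i\xi$ of a limiting system would give $\operatorname{Re}z\,(Su,u)+\xi^2(SBu,u)=0$ for some $u\neq0$. This forces $\xi=0$, $\eta=0$ and then $\lambda=0$, which is excluded. Counting eigenvalues for $\eta=0$ and $\lambda\to+\infty$, we find that the values at $x=0$ of the solutions $(u,q)$ decaying at $\pm\infty$ form a space $\mathbb E_\pm(\zeta)$ of dimension $N$. It is continuous in $\zeta$ by Lemma 2.1.

Using orthonormal bases, set $D(\zeta)=|\det(\mathbb E_-,\mathbb E_+)|$. As in [GMWZ2], the *uniform Evans condition* is that, for $\operatorname{Re}\lambda\ge0$ and some $c>0$,

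$$D(\zeta)\neq0\quad\text{for }\zeta\ne0,\qquad D(\zeta)\ge c|\zeta|\quad\text{for small }\zeta\neq0. \tag{3.5}$$

**Definition 3.2.** Suppose that (3.2) holds. If $\mathcal O_-=\{0\}$, a profile is *direct* when it approaches $u_+$ from the side of the hyperplane $u_++\mathcal O_+$ which contains $u_-$. If $\mathcal O_+=\{0\}$, the definition is the same with the signs exchanged. In all other cases every profile is called direct.

**Theorem 3.3.** *Under Assumption 3.1, let $S$ be a metric. The following are equivalent.*

*i) The shock is uniformly stable, and it has a direct profile for some $S$-viscosity $B_0$.*

*ii) There are an $S$-viscosity $B$ and a profile which satisfies the uniform Evans condition for all large $K$.*

*iii) There are an $S$-viscosity $B$ and a profile which satisfies the uniform Evans condition for some $K\geq1$.*

*In ii) one can take $B=B_0$ near $u_\pm$ and outside any given neighborhood of the original orbit. If i) holds and $N\ge3$, there is also an $S$-viscosity with a profile such that $D(\lambda,0)=0$ for some $\lambda$ with $\operatorname{Re}\lambda>0$.*

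The existence of a direct profile can be checked on the Hugoniot curve. The conditions below are a strict form of Liu's entropy condition, and the monotonicity of the relative entropy used in [LV].

**Corollary 3.4.** *Let $S$ be the positive definite Hessian of an entropy of (1.1). Consider a uniformly stable shock satisfying Assumption 3.1, with $\mathcal O_+\ne\{0\}$. Suppose that a smooth embedded arc $\alpha:[0,1]\to\mathcal U$ from $u_-$ to $u_+$ satisfies $F(\alpha)=\sigma\,(\alpha-u_-)$, where the scalar function $\sigma$ is smooth and*

$$\sigma>0\ \text{ on }[0,1),\qquad\sigma'(1)<0,\qquad\big(S(\alpha)(\alpha-u_-),\alpha'\big)>0\ \text{ on }(0,1]. \tag{3.6}$$

*Then ii) holds. This applies to every compressive shock of the full Euler equations of a polytropic ideal gas.*

**Corollary 3.5.** *Let $B$ and $K$ be as in iii). Suppose that near $u_\pm$ the eigenvalues of $\sum\xi_jf_j'(u)$, $\xi\ne0$, have constant multiplicities. Consider a sufficiently smooth shock solution of (1.1) on $[-T_0,T_0]\times\mathbb R^d$, with front $x=\psi(t,y)$. Suppose that its two states and $d\psi$ are constant outside a compact set, and uniformly close enough to $u_\pm$ and $0$. Then it is the limit as $\varepsilon\to0$ of exact solutions of (1.2), in $L^2_{loc}$ and locally uniformly away from the front.*

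**Remark 3.6.** Condition (3.5) is also the spectral hypothesis in the theorems on large time stability of planar viscous shocks; see for instance [Ng].

## 4 Strategy of the proof

A profile is *transversal* if the only solutions of $B(U)u'=\mathcal Au$ which decay at both ends are the multiples of $U'$. It is *stable in one dimension* if it is transversal and $D(\lambda,0)\ne0$ for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$. This property does not involve $K$. We choose $B$ first and $K$ next.

**Theorem 4.1.** *Suppose that Assumption 3.1 and (3.2) hold. Let $U_0$ be a profile for an $S$-viscosity $B_0$.*

*i) If $U_0$ is direct, there is an $S$-viscosity $B$ with a profile which is stable in one dimension. One can take $B=B_0$ near $u_\pm$ and outside any given neighborhood of $U_0(\mathbb R)$.*

*ii) If $U_0$ is direct and $N\ge3$, there is an $S$-viscosity with a profile such that $D(\cdot,0)$ has a zero in $\{\operatorname{Re}\lambda>0\}$.*

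*iii) If $U_0$ is not direct, its own Evans function $D(\cdot,0)$ has a positive real zero.*

**Theorem 4.2.** *Under Assumption 3.1, let $U$ be a profile for an $S$-viscosity.*

*i) If $U$ is stable in one dimension and the shock is uniformly stable, then (3.5) holds for all large $K$.*

*ii) If (3.5) holds for some $K\geq1$, then $U$ is transversal and the shock is uniformly stable.*

Theorem 4.1 iii) is an instance of the stability index of [GZ], and Theorem 4.2 ii) is the theorem of [ZS]. We include their short proofs.

*Proof of Theorem 3.3 assuming Theorems 4.1 and 4.2.* If i) holds, then so does (3.2). Theorem 4.1 i) provides $B$, and Theorem 4.2 i) gives ii). Clearly ii) implies iii). If iii) holds, the shock is uniformly stable by Theorem 4.2 ii), and the profile is direct by Theorem 4.1 iii). The last assertion is Theorem 4.1 ii). $\square$

Theorem 1.1 and the corollaries are deduced in Section 7.

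## 5 Proof of Theorem 4.1

Changing $x$ into $-x$ if necessary, we assume that $\mathcal O_+\ne\{0\}$, so that $\dim\mathcal O_-\le N-2$. As in [Go], we work with the integrated equation

$$B(U)w_{xx}=\mathcal Aw_x+\lambda w. \tag{5.1}$$

For $\lambda\ne0$ it is equivalent to (3.4) with $\eta=0$, through $u=w_x$ and $q=\lambda w$. Throughout this section, $\operatorname{Re}\lambda\ge0$.

**a)** We first describe a class of equations (5.1) which come from viscosities. A *layer* is a triple $(U,\mathsf B,\mathsf C)$ of smooth functions of $s\in\mathbb R$ such that $U$ is an injective immersion into $\mathcal U\setminus\{u_\pm\}$, the matrix $S(U)\mathsf B$ is symmetric positive definite,

$$\mathsf BU'=F(U),\qquad\mathsf CU'=U'', \tag{5.2}$$

and for large $|s|$ the triple coincides with

$$(U_0,\mathsf B_0,\mathsf C_0):=\big(U_0,\ B_0(U_0),\ B_0(U_0)^{-1}\mathcal A_0\big).$$

Here $\mathcal A_0$ is the matrix $\mathcal A$ of the given profile. Differentiating (3.3) shows that $(U_0,\mathsf B_0,\mathsf C_0)$ is itself a layer.

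For vectors $p\ne0$ and $r$ we set

$$\Sigma(p,r)=\frac{rp^T+pr^T}{|p|^2}-\frac{(r,p)\,pp^T}{|p|^4}.$$

This matrix is symmetric, linear in $r$, and maps $p$ to $r$.

**Lemma 5.1.** *Consider a layer and a smooth function $b>0$, equal to $1$ for large $|s|$. There is an $S$-viscosity $B$, equal to $B_0$ near $u_\pm$ and outside any given neighborhood of $U(\mathbb R)$, for which $U$ is a profile in the variable $x$ defined by $dx=b\,ds$, and (5.1) reads*

$$w''=\mathsf Cw'+\lambda\,b\,\mathsf B^{-1}w,\qquad {}'=d/ds. \tag{5.3}$$

*Proof.* In the variable $x$, the triple $\big(U,\ b\mathsf B,\ b^{-1}(\mathsf C-b'/b)\big)$ satisfies (5.2), and (5.3) becomes the same equation for this triple with weight $1$. The two tails are only translated. We may thus suppose that $b=1$. We need

$$B(U)=\mathsf B,\qquad F'(U)v-\big(B'(U)v\big)U'=\mathsf B\mathsf Cv\quad\text{for all }v\in\mathbb R^N. \tag{5.4}$$

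Near a point of the curve, choose a smooth function $\tau(u)$ with $\tau(U(s))=s$. Set $B_1(u)=S(u)^{-1}\big(S(U)\mathsf B\big)(\tau(u))$, and let

$$\mathsf Ev=F'(U)v-\big(B_1'(U)v\big)U'-\mathsf B\mathsf Cv.$$

By (5.2), $\mathsf EU'=(F(U))'-\mathsf B'U'-\mathsf BU''=0$. With $\tau=\tau(u)$, define

$$B(u)=B_1(u)+S(u)^{-1}\,\Sigma\Big(U'(\tau),\ S(U(\tau))\,\mathsf E(\tau)\big(u-U(\tau)\big)\Big).$$

The second term vanishes on the curve. Since $\mathsf EU'=0$, its derivative there in the direction $v$ is $S^{-1}\Sigma(U',S\mathsf Ev)$, which maps $U'$ to $\mathsf Ev$. Hence (5.4) holds, and $SB$ is symmetric positive definite near the point.

Take $L$ so large that the layer coincides with the original one for $|s|\ge L$. The map $U$ extends to a homeomorphism of $[-\infty,+\infty]$ onto its image. So we can cover $U([-L,L])$ by finitely many small open sets, away from $u_\pm$, each meeting the curve in a single arc and carrying such a local solution. On $\mathcal U\setminus U([-L,L])$ we use $B_0$.

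Glue these matrices with a partition of unity. They agree on the curve, so the derivatives of the cut-off functions cancel in (5.4). The condition on $SB$ is convex. $\square$

**b)** Next we find a layer such that

$$v(s):=U(s)-u_-\notin\mathcal O_-\qquad\text{for all }s. \tag{5.5}$$

For $U_0$ this holds near $-\infty$, because $\mathcal I_-\cap\mathcal O_-=\{0\}$, and near $+\infty$, by (3.2). Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near the compact set where it fails. The set $u_-+\mathcal O_--U_0(\mathbb R)$ has measure zero, since $\dim\mathcal O_-\le N-2$. For a small vector $e$ outside this set, $U=U_0+\chi e$ is an injective immersion satisfying (5.5). With $P_0=S(U_0)\mathsf B_0$, we complete it to a layer by

$$S(U)\mathsf B=P_0+\Sigma\big(U',\,S(U)F(U)-P_0U'\big),\qquad\mathsf C=\mathsf C_0+\frac{(U''-\mathsf C_0U')\,U'^T}{|U'|^2}.$$

**c)** We record an estimate which is valid for any layer. In (5.3) we allow $b\,ds$ to be a measure $\mu\ge ds$, equal to $ds$ outside a compact set. Multiplying by $P=S(U)\mathsf B$ leads to the form

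$$\mathfrak a(w,\varphi)=\int\Big((Pw',\varphi')+\big((P'+P\mathsf C)w',\varphi\big)\Big)ds+\lambda\int\big(S(U)w,\varphi\big)\,d\mu .$$

Its real part gives $\|\varphi'\|^2\le C|\mathfrak a(\varphi,\varphi)|+C\|\varphi\|^2$. The same bound then follows for $|\lambda|\,\|\varphi\|^2_{L^2(\mu)}$. Hence there are $\Lambda\geq1$ and $C$, *independent of $\mu$* and of the interval $J$, such that for $|\lambda|\ge\Lambda$

$$\|\varphi'\|^2+|\lambda|\,\|\varphi\|_{L^2(\mu)}^2\le C\,|\mathfrak a(\varphi,\varphi)|,\qquad\varphi\in H^1_0(J). \tag{5.6}$$

By Poincaré's inequality, (5.6) holds for all $\lambda$ when $J$ is short enough.

Suppose now that $\mu-ds$ is a finite sum of atoms. Let $w$ be a solution on $J$ which takes the value $a$ at an endpoint $s_*$, and vanishes or decays at the other end. Apply (5.6) to $\varphi=w-\chi a$, where $\chi$ is a cut-off function at $s_*$. Since $\mathfrak a(\varphi,\varphi)=-\mathfrak a(\chi a,\varphi)$, we get $\|w'\|^2+|\lambda|\|w\|^2\le C|\lambda||a|^2$. The equation then bounds $w''$ in $L^2$ near $s_*$. Thus, with $C$ now depending on $J$ and $\mu$,

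$$|w'(s_*)|\le C|\lambda|\,|w(s_*)|\qquad\text{for }|\lambda|\ge\Lambda . \tag{5.7}$$

**d)** We turn to the tails. The limiting equations are $B_\pm w''=A_\pm w'+\lambda w$. For $\lambda\neq0$, the data $(w,w')$ of their solutions decaying at $\pm\infty$ form spaces of dimension $N$.

For small $\lambda$, the invariant space of the $N$ small eigenvalues is a graph $w'=X_\pm(\lambda)w$, with $X_\pm$ holomorphic and $X_\pm(0)=0$. From $B_\pm X_\pm^2=A_\pm X_\pm+\lambda$ we get $X_\pm/\lambda=-A_\pm^{-1}+O(\lambda)$. Split the spectrum of $X_\pm/\lambda$ into two groups, near the positive and near the negative eigenvalues of $-A_\pm^{-1}$. The two spectral subspaces are holomorphic near $0$. They are the unstable and stable subspaces of $X_\pm$ for small $\lambda>0$. This remains true on a punctured half disc, because no eigenvalue of $X_\pm$ crosses the imaginary axis. The decaying spaces therefore extend continuously to $\lambda=0$, with values

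$$\big\{(o+a,\ B_\pm^{-1}A_\pm a)\ :\ o\in\mathcal O_\pm,\ a\in\mathcal I_\pm\big\}. \tag{5.8}$$

By Lemma 2.1, equation (5.3) has two $N$ dimensional spaces of solutions, continuous in $\lambda$ and holomorphic for $\operatorname{Re}\lambda>0$, which we call *right* and *left* solutions. For $\lambda\ne0$ they are the solutions decaying at $+\infty$ and at $-\infty$ respectively. For $\lambda=0$ they are those for which $(w,w')$ converges at $\pm\infty$ to a point of $\mathcal O_\pm\times\{0\}$.

The limiting spaces contain no nonzero element with $w=0$. For $\lambda=0$ this is Lemma 2.2. For $\lambda\ne0$, a decaying solution of the limiting equation with $w(0)=0$ satisfies

$$\int(SB_\pm w',w')+\operatorname{Re}\lambda\int(Sw,w)=0,\qquad S=S(u_\pm),$$

and so vanishes. We use Lemma 2.1 and compactness for $|\lambda|\le\Lambda$, and (5.6) for $|\lambda|\ge\Lambda$. It follows that, for $b=1$ and large $T$,

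$$\text{for all }\lambda,\text{ no nonzero right [left] solution vanishes at a point }s\ge T\ \ [s\le-T]. \tag{5.9}$$

In particular, for $\lambda=0$ and $\pm s\ge T$ these solutions are given by $w'=R_\pm(s)w$, where the real matrices $R_\pm$ solve

$$R'+R^2=\mathsf CR. \tag{5.10}$$

When $\lambda=0$, a solution whose derivative vanishes at one point is constant, and $U-u_\pm$ is a solution. With (5.8), this gives

$$\ker R_\pm=\mathcal O_\pm,\qquad R_\pm(U-u_\pm)=U',\qquad R_\pm(\pm\infty)=B_\pm^{-1}A_\pm\Pi_\pm, \tag{5.11}$$

where $\Pi_\pm$ is the projector on $\mathcal I_\pm$ along $\mathcal O_\pm$.

**e)** Suppose that $U_0$ is direct. We modify $\mathsf C$ on $(-T,T)$ so as to prescribe the left solutions at $\lambda=0$.

Let $Q$ be an invertible map of $\mathcal O_+$, with $\det Q>0$ if $\mathcal O_-=\{0\}$. For part i) we take $Q=\mathrm{Id}$. By (3.2), $\mathbb R^N=\mathcal O_-\oplus\mathbb Rv(T)\oplus\mathcal O_+$ for large $T$. Define $R_T$ by

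$$R_T=0\ \text{ on }\mathcal O_-,\qquad R_Tv(T)=U'(T),\qquad R_T=\mathsf B(T)^{-1}Q\ \text{ on }\mathcal O_+ .$$

The direction of $U(T)-u_+$ approaches $\mathcal I_+$, and $A_+\mathcal I_+\cap\mathcal O_+=\{0\}$. Therefore $\mathsf B(T)U'(T)=F(U(T))\notin\mathcal O_+$ for large $T$, and $\ker R_T=\mathcal O_-$. The matrix

$$M_*=\mathsf B(T)\big(R_T-R_+(T)\big) \tag{5.12}$$

equals $Q$ on $\mathcal O_+$. As $T\to\infty$, $\mathsf B(T)R_T$ tends to a matrix with range in $\mathcal O_+$. By (5.11), the map induced by $M_*$ on $\mathbb R^N/\mathcal O_+$ thus tends to the one induced by $-A_+$, whose eigenvalues are positive. Hence, for large $T$, *the spectrum of $M_*$ consists of that of $Q$ and of numbers with positive real part.*

Consider the sets of real matrices

$$\mathcal R_s=\{R:\ \ker R=\mathcal O_-,\ \ Rv(s)=U'(s)\}.$$

Let $k=N-\dim\mathcal O_-\geq2$. By (5.5), we can complete $v(s)$ to a smooth basis of $\mathbb R^N/\mathcal O_-$. We also complete $U'(s)$ to a smooth basis of $\mathbb R^N$. In these bases, $\mathcal R_s$ is the fixed set of $N\times k$ matrices of rank $k$ with first column $(1,0,\dots,0)^T$. This set is connected if $k<N$. If $k=N$ it has two components, distinguished by the sign of the determinant.

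Suppose that $k=N$, that is, $\mathcal O_-=\{0\}$. Then $\det R_-(-T)>0$ by (5.11). Write $\mathcal O_+=\ker\ell$, so that $\ell A_+=a_+\ell$ with $a_+<0$. Then

$$\det\big(\mathsf B(T)R_T\big)=\det Q\ \frac{\ell F(U(T))}{\ell v(T)}\ \sim\ \det Q\ \frac{a_+\,\ell(U(T)-u_+)}{\ell[u]}\qquad(T\to\infty).$$

This is positive because the profile is direct.

Now fix a large $T$. In all cases there is a smooth $R(s)\in\mathcal R_s$ on $[-T,T]$ which joins $R_-(-T)$ to $R_T$. The flow of (5.10) preserves the family $\mathcal R_s$, for the reasons which gave (5.11). So we can require that $R$ solve (5.10) near $\pm T$.

The matrix $R'+R^2-\mathsf CR$ vanishes on $\ker R=\mathcal O_-$. The Moore–Penrose inverse $R^\dagger$ is smooth, since $R$ has constant rank. On $[-T,T]$ we replace $\mathsf C$ by

$$\mathsf C+(R'+R^2-\mathsf CR)R^\dagger .$$

This changes nothing near $\pm T$, and (5.10) now holds on $[-T,T]$. Moreover,

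$$\mathsf CU'=\mathsf CRv=(R'+R^2)v=(Rv)'=U''.$$

So we still have a layer, and its left solutions at $\lambda=0$ satisfy $w'=Rw$ on $[-T,T]$.

**f)** We now choose the weight, first as a measure

$$\mu=ds+\sum_{j=0}^nm_j\delta_{s_j},\qquad s_j=-T+jh,\quad h=2T/n.$$

Solutions are then continuous and satisfy

$$w'(s_j+0)-w'(s_j-0)=\lambda m_j\mathsf B(s_j)^{-1}w(s_j). \tag{5.13}$$

**Lemma 5.2.** *Let the matrix $M(\lambda)$ be continuous and $O(1+|\lambda|)$ on $\{\operatorname{Re}\lambda\ge0\}$. Suppose that the eigenvalues of $M(0)$ have positive real part. Then, for large $m$, the matrix $m\lambda+M(\lambda)$ is invertible on the whole half plane.*

*Proof.* We have $|(m\lambda+M(0))^{-1}|\le C/(1+m|\lambda|)$. For each $\delta>0$ there is $C_\delta$ with $|M(\lambda)-M(0)|\le\delta+C_\delta|\lambda|$. The product of the two bounds is at most $C(\delta+C_\delta/m)$. This is less than $1$ for small $\delta$ and large $m$. $\square$

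For small $h$, (5.6) shows that the Dirichlet problem on each $(s_j,s_{j+1})$ is uniquely solvable for all $\lambda$. For $j<n$, let $L_j^+(\lambda)$ be the map $w(s_j)\mapsto w'(s_j+0)$ on the solutions with $w(s_{j+1})=0$. Let $L_n^+(\lambda)$ be the same map on right solutions; it is well defined by (5.9).

At $\lambda=0$ one has $w'(s)=(\mathrm{Id}+O(h))w'(s_j)$ on $[s_j,s_{j+1}]$. Hence $L_j^+(0)=-h^{-1}(\mathrm{Id}+O(h))$ for $j<n$, and uniformly in $j<n$,

$$h\,\mathsf B(s_j)\big(R(s_j)-L_j^+(0)\big)=\mathsf B(s_j)+O(h). \tag{5.14}$$

Fix $h$ so small that the eigenvalues of these matrices have positive real part.

We choose the masses successively, so that the following holds for $j=0,\dots,n$:

$$(\mathrm P_j)\qquad\text{for all }\lambda,\text{ no nonzero left solution vanishes at }s_j .$$

This statement involves only $m_0,\dots,m_{j-1}$, and $(\mathrm P_0)$ follows from (5.9). Assume $(\mathrm P_j)$. Then the map $L_j^-(\lambda):w(s_j)\mapsto w'(s_j-0)$ on left solutions is well defined and continuous in $\lambda$. The masses have no effect at $\lambda=0$, so $L_j^-(0)=R(s_j)$. Set

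$$M_j(\lambda)=\mathsf B(s_j)\big(L_j^-(\lambda)-L_j^+(\lambda)\big).$$

If $j<n$, Lemma 5.2 applies to $M_j$ by (5.7) and (5.14), and we choose $m_j$ accordingly. By (5.13), a left solution vanishing at $s_{j+1}$ satisfies

$$\big(m_j\lambda+M_j(\lambda)\big)w(s_j)=0.$$

Thus $w(s_j)=0$, and $w=0$ by $(\mathrm P_j)$. This proves $(\mathrm P_{j+1})$.

At the last step, $M_n(0)=M_*$. For $Q=\mathrm{Id}$ Lemma 5.2 applies again. For large $m_n$ we conclude that

$$\text{for all }\lambda,\text{ including }\lambda=0,\text{ no nonzero solution is both left and right.} \tag{5.15}$$

**g)** Replace each $\delta_{s_j}$ by a smooth nonnegative function of integral $1$ supported in $[s_j-\epsilon,s_j+\epsilon]$. This gives a smooth weight $b\ge1$. For $|\lambda|\ge\Lambda$, property (5.15) holds for this weight by (5.6), with $\Lambda$ independent of $\epsilon$.

Let $|\lambda|\le\Lambda$. By Gronwall's lemma, across the $j$th small interval $w$ changes by $O(\epsilon)$, and $w'$ changes by the jump (5.13) up to $O(\epsilon)$. Thus the transfer matrix from $-T-1$ to $T+1$ converges to that of step f), uniformly on the closed half disc. By compactness, (5.15) holds for small $\epsilon$.

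Let $B$ be given by Lemma 5.1. By (5.15), $D(\lambda,0)\ne0$ for $\lambda\ne0$. To check transversality, let $u$ solve $B(U)u_x=\mathcal Au$ and decay at both ends. The decay is exponential. By (3.2) we can write $\int u\,dx=c[u]+o_+-o_-$ with $o_\pm\in\mathcal O_\pm$, where $[u]=u_+-u_-$ as before. Then

$$w=o_-+\int_{-\infty}^x(u-cU_x)$$

is both a left and a right solution for $\lambda=0$. Hence $w=0$ and $u=cU_x$. This proves i).

**h)** For ii), take $Q=\operatorname{diag}(-1,-1,1,\dots,1)$ if $\dim\mathcal O_+\ge2$. If $\dim\mathcal O_+=1$, then $\mathcal O_-\ne\{0\}$ because $N\geq3$, and we take $Q=-1$. Choose $m_0,\dots,m_{n-1}$ as before.

As $m_n\to\infty$, the holomorphic function $\det(\nu+M_n(\nu/m_n))$ converges uniformly near $\nu=1$ to $\det(\nu+M_*)$, which vanishes at $\nu=1$. By Hurwitz's theorem, for large $m_n$ the determinant of holomorphic bases of left and right solutions has an isolated zero in $\{\operatorname{Re}\lambda>0\}$. By the same theorem, this zero survives the smoothing of step g). Lemma 5.1 then gives ii).

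**i)** For iii), we have $\mathcal O_-=\{0\}$ and $\mathcal O_+=\ker\ell$. We use the original layer, with $b=1$. For real $\lambda\ge0$, let $W(s,\lambda)$ be the matrix of left solutions with $W(-T)=\mathrm{Id}$. Let $L^+(\lambda)$ map $w(T)$ to $w'(T)$ on right solutions. The function

$$g(\lambda)=\det\big(W'(T)-L^+(\lambda)W(T)\big)$$

is real and continuous, and its positive zeros are zeros of $D(\cdot,0)$.

For large $\lambda$, (5.6) shows that $W(s)$ is invertible for all $s$, so $\det W(T)>0$. Put $L^-=W'(T)W(T)^{-1}$. Given a real vector $a\neq0$, let $w$ be the function with $w(T)=a$ which is a left solution for $s<T$ and a right solution for $s>T$. Then

$$\big(P(T)(L^--L^+)a,a\big)=\mathfrak a(w,w)>0$$

for large $\lambda$. Hence $\det(L^--L^+)>0$ and $g(\lambda)>0$.

At $\lambda=0$, the matrix $W'$ solves a linear first order system and $W'(-T)=R_-(-T)$, so $\det W'>0$. By (5.11), $W(W')^{-1}U'=U-u_-$ and $R_+=U'\ell/\ell(U-u_+)$. Therefore

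$$g(0)=\det W'(T)\Big(1-\frac{\ell(U(T)-u_-)}{\ell(U(T)-u_+)}\Big)=\det W'(T)\,\frac{\ell[u]}{\ell(u_+-U(T))}.$$

For large $T$ this is negative when the profile is not direct. So $g$ has a positive zero, and Theorem 4.1 is proved. $\square$

## 6 Proof of Theorem 4.2

The system (3.4) depends on $K$ only through $z$. We regard $D$ as a single continuous function of $(z,\eta)\in\Omega_1$, where

$$\Omega_K=\{(z,\eta)\ne0:\ \operatorname{Re}z\ge K|\eta|^2\}.$$

For a given $K$, the relevant frequencies are those in $\Omega_K$. We write $\rho=|(z,\eta)|$, and note that $\rho\ge|\zeta|$.

**a)** We first expand $D$ for small $\rho$, following [ZS]. At $\rho=0$ the limiting matrices of (3.4) vanish on $\{q=-A_\pm u\}$, and act as $B_\pm^{-1}A_\pm$ on $\{q=0\}$. For small $\rho$ they therefore split smoothly into a slow and a fast block. In the coordinate $h=-A_\pm^{-1}q$, the slow block is

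$$H_\pm(z,\eta)=H_\pm^0(z,\eta)+O(\rho^2). \tag{6.1}$$

On $\Omega_1$ it has no imaginary eigenvalue. Its decaying subspace $\widetilde E_\pm$ has dimension $N-\dim\mathcal I_\pm=\dim\mathcal O_\pm$.

By Lemma 2.1, the fast block gives solutions $\varphi_j^\pm$, $1\le j\le\dim\mathcal I_\pm$, which are smooth in $(z,\eta)$. They and their first derivatives in $(z,\eta)$ decay exponentially at $\pm\infty$, uniformly. At $\rho=0$ they have the form $(u_j^\pm,0)$, where the $u_j^\pm$ are a basis of the solutions of $B(U)u'=\mathcal Au$ decaying at $\pm\infty$. We choose $u_1^\pm=U'$. Then $\varphi_1^+(0)-\varphi_1^-(0)=O(\rho)$. Integrating the second equation of (3.4), we find that its $q$ component is

$$-\int_{\mathbb R}\big(z+iA(U,\eta)\big)U'\,dx+O(\rho^2)=-z[u]-i\sum_{j<d}\eta_j[f_j]+O(\rho^2).$$

The slow solution with coordinate $h$ has $q(0)=-A_\pm h+O(\rho|h|)$, because $q$ is constant when $\rho=0$.

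Take the $\varphi_j^\pm(0)$ together with the slow solutions given by orthonormal bases of $\widetilde E_\pm$. These are bases of $\mathbb E_\pm$ whose Gram determinants are bounded above and below. In their joint determinant, replace $\varphi_1^+$ by $\varphi_1^+-\varphi_1^-$ and factor $\rho$ out of this column. The remaining matrix is block triangular up to $O(\rho)$. Hence

$$D(z,\eta)=\omega\,\rho\,\big(\beta\,\widetilde\Delta(z,\eta)+O(\rho)\big),\qquad C^{-1}\le\omega\le C. \tag{6.2}$$

Here $\widetilde\Delta$ is (3.1) with $\widetilde E_\pm$ in place of $E_\pm$. The constant $\beta$ is the modulus of the determinant of the $N$ vectors $U'(0)$ and $u_j^\pm(0)$, $j\ge2$. It is nonzero exactly when the profile is transversal.

**b)** Fix $K$ and a unit vector $\check\zeta$ with $\operatorname{Re}\check\lambda>0$. Let $\zeta=r\check\zeta$ with $r\to0$. Then $\rho/r\to1$ and $H_\pm/r\to H^0_\pm(\check\zeta)$, so $\widetilde\Delta\to\Delta(\check\zeta)$. If (3.5) holds, (6.2) gives $\beta\Delta(\check\zeta)\ge c/C$, with constants independent of $\check\zeta$. This proves ii).

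**c)** We claim that there are $K_1$, $\rho_1>0$ and $C$ such that, for $K\ge K_1$,

$$\operatorname{dist}\big(\widetilde E_\pm(z,\eta),E_\pm(z,\eta)\big)\le C\Big(\rho+\frac1K\Big)\quad\text{on }\Omega_K\cap\{\rho\le\rho_1,\ \operatorname{Re}z>0\}. \tag{6.3}$$

Fix a small $\epsilon>0$, and suppose first that $|\eta|\le\epsilon|z|$. The matrices $H_\pm/z$ and $H^0_\pm/z$ are $-A_\pm^{-1}+O(\epsilon+\rho)$, and they differ by $O(\rho)$. Their spectra split into two separated groups, near the positive and near the negative eigenvalues of $-A_\pm^{-1}$. The corresponding spectral subspaces of the two matrices differ by $O(\rho)$.

When $\eta=0$ and $z>0$, these are the unstable and stable subspaces of $H_\pm$ and $H^0_\pm$. The region considered is connected, and neither matrix has an imaginary eigenvalue on it. So this identification holds throughout the region.

Suppose next that $|\eta|\ge\epsilon|z|$. Then $\gamma:=\operatorname{Re}z\ge K|\eta|^2\ge cK\rho^2$. By (6.1), Lemma 2.3 applies for large $K$, with $\delta/\gamma\le C/K$. Since $\widetilde E_\pm$ and $E_\pm$ have the same dimension, (6.3) follows.

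Under the hypotheses of i), $\beta\neq0$ and $\inf\Delta>0$. By (6.2) and (6.3) there are $K_2$ and $\rho_2,c>0$ such that

$$D\ge c\rho\ge c|\zeta|\qquad\text{on }\Omega_{K_2}\cap\{\rho\le\rho_2\}.$$

The points with $\operatorname{Re}z=0$ are included by continuity of $D$.

**d)** Suppose that $D$ vanishes at $(z,\eta)\in\Omega_1$, and let $u$ be a corresponding nonzero decaying solution. Eliminate $q$ from (3.4) and take the scalar product with $S(U)u$. This gives

$$z\int(Su,u)+\int(SBu',u')=O\big(\|u\|\,\|u'\|+(1+|\eta|)\|u\|^2\big).$$

The real part yields $\|u'\|^2\le C(1+|\eta|)\|u\|^2$. It follows that $|z|\le C(1+|\eta|)\le C(1+|z|^{1/2})$. Hence $|z|\le\Lambda'$ for a fixed constant $\Lambda'$.

It remains to consider the sets $\Omega_K\cap\{\rho\ge\rho_2,\ |z|\le\Lambda'\}$. They are compact and decrease with $K$. Their intersection lies in $\{\eta=0\}$, where $D\ne0$ by hypothesis. So for large $K$ they contain no zero of $D$. This proves i). $\square$

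## 7 Proof of Theorem 1.1 and of the corollaries

We first give a way to produce profiles.

**Lemma 7.1.** *Let $\alpha:[0,1]\to\mathcal U$ be a smooth embedded arc from $u_-$ to $u_+$. Write $F(\alpha(\tau))=\tau(1-\tau)G(\tau)$, with $G$ smooth. If a metric $S$ satisfies*

$$\big(S(\alpha)G,\alpha'\big)>0\quad\text{on }[0,1], \tag{7.1}$$

*then $\alpha((0,1))$ is the orbit of a profile for some $S$-viscosity.*

*Proof.* With $p=\alpha'$ and $r=S(\alpha)G$, the matrix

$$\frac{rr^T}{(r,p)}+\mathrm{Id}-\frac{pp^T}{|p|^2}$$

is symmetric positive definite and maps $p$ to $r$. Extend it from the arc to a smooth symmetric positive definite matrix $P(u)$ on $\mathcal U$, and set $B_0=S^{-1}P$. If $\tau(x)\in(0,1)$ solves $\tau'=\tau(1-\tau)$, then $\alpha(\tau(x))$ solves (3.3). $\square$

*Proof of Theorem 1.1.* The Evans condition implies uniform stability by Theorem 4.2 ii). Conversely, suppose that the shock is uniformly stable.

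By (H2), there are an eigenvector $r_-$ of $A_-$ with positive eigenvalue and an eigenvector $r_+$ of $A_+$ with negative eigenvalue. The zeros $u_\pm$ of $F$ are isolated. By hypothesis, small punctured balls around them lie in the same component of $\{F\ne0\}$. So there is a smooth path $\alpha$ with $F(\alpha)\ne0$ on $(0,1)$, equal to $u_-+\tau r_-$ near $0$ and to $u_++(\tau-1)r_+$ near $1$. Since $r_\pm\notin\mathcal O_\pm$, we can choose the signs of $r_\pm$ so that the path meets the condition of Definition 3.2. At both endpoints, $G$ is a positive multiple of $\alpha'$.

On $\{F\neq0\}$, the condition $\alpha'\in\mathbb RF(\alpha)$ has codimension $N-1\ge2$. The condition $\alpha(\tau)=\alpha(\tau')$ has codimension $N\ge3$. By Thom's transversality theorem, after a small perturbation away from the endpoints, $\alpha$ is an embedding and $G$ is nowhere a nonpositive multiple of $\alpha'$.

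At each interior point there is then a vector $\theta$ with $(\theta,G)>0$ and $(\theta,\alpha')>0$. For small $\delta>0$, the matrix $\theta\theta^T+\delta\,\mathrm{Id}$ satisfies (7.1) near that point. Near the endpoints, $S_\pm$ satisfies (7.1). Since (7.1) is convex in $S$, a partition of unity gives a metric which satisfies it on the whole arc. Lemma 7.1 provides a direct profile, and Theorem 3.3 applies. $\square$

*Proof of Corollary 3.4.* Here $\sigma(1)=0$ and

$$G=\frac{\sigma}{1-\tau}\,\frac{\alpha-u_-}{\tau},$$

so (3.6) implies (7.1). It remains to check that the resulting profile is direct when $\mathcal O_-=\{0\}$. Differentiating the Hugoniot relation at $\tau=1$ gives $A_+\alpha'(1)=\sigma'(1)[u]$. With $\mathcal O_+=\ker\ell$ and $\ell A_+=a_+\ell$, $a_+<0$, it follows that $\ell\alpha'(1)$ has the sign of $\ell[u]$. This is the required property.

For a polytropic ideal gas, let $u_-$ be the upstream state, so that $\mathcal O_-=\{0\}$. Compressive shocks are uniformly stable Lax shocks [Ma]. Parametrize the Hugoniot curve by the density $\varrho$. Along it the pressure $p$ and the temperature $\vartheta$ increase, and the shock speed has negative derivative. This gives the two conditions on $\sigma$.

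The last quantity in (3.6) is the derivative along the curve of the entropy of $u_-$ relative to $\alpha$. Let $R_g$ be the gas constant and $\Phi(a)=a-1-\log a$. By the Rankine–Hugoniot relations, this relative entropy equals

$$\varrho_-\Big(R_g\,\Phi\Big(\frac{\varrho}{\varrho_-}\Big)+c_v\,\Phi\Big(\frac{\vartheta_-}{\vartheta}\Big)+\frac{R_g}2\Big(1-\frac{p_-}{p}\Big)\Big(\frac{\varrho}{\varrho_-}-1\Big)\Big).$$

For $\varrho>\varrho_-$ the first term has positive derivative, and the other two are nondecreasing. $\square$

*Proof of Corollary 3.5.* We use Theorem 1.16 of [GMWZ2] and the remark following it. They concern a strictly parabolic viscosity which is strictly dissipative near the end states, and characteristics which are semisimple with constant multiplicities there. They give the stated convergence for a sufficiently smooth shock whose jump data are constant outside a compact set, provided that these data carry a smooth family of profiles satisfying (3.5).

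The structural hypotheses hold because $SB$ is positive definite and $S$ symmetrizes the $f_j'$ near $u_\pm$. Since $A_+$ is invertible, the nearby planar shocks, with fronts $x=\sigma t+\kappa\cdot y$, form a smooth manifold. Since $U$ is transversal, they have profiles depending smoothly on the shock.

It remains to see that (3.5) persists. In coordinates attached to such a front, the linearized system is (3.4) with three changes: $f_d$ is replaced by the normal flux, $B$ by $B+K|\kappa|^2$, and $2iK\kappa\cdot\eta$ is added to $\mathcal A$. For small $\kappa$, the estimate of Section 6 d) still excludes large frequencies. Bounded frequencies away from $0$ are handled by continuity.

The derivation of (6.2) is unchanged, and is uniform in the shock. For systems with constant multiplicities and strictly dissipative viscosity, Theorem 3.3 of [MZ2] states that the decaying subspaces extend continuously to $|\zeta|=0$, jointly in the parameters, in $|\zeta|$, and in the direction $\zeta/|\zeta|$ of the closed hemisphere. Thus $\beta\widetilde\Delta$ extends continuously as well. It is positive for the given shock at $|\zeta|=0$. By compactness it is bounded below for nearby shocks and small $\zeta$, which gives (3.5). $\square$
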